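\documentclass[aps,twocolumn,groupedaddress,floatfix]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\bx}{\bm{x}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bn}{\bm{n}}
\newcommand{\br}{\bm{r}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bnab}{\bm{\nabla}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Dipole interactions in crystalline membranes: irrelevance in clean and disordered flat phases, relevance at free edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider crystalline membranes carrying permanent electric dipoles along the local normal. Previous work indicated that dipole-dipole interactions preserve the anomalous elasticity of the flat phase if the exponent $\eta$ exceeds $1/2$, and left open the case of disordered membranes, where $\eta$ is smaller. We show that this restriction is unnecessary. For deformations of finite amplitude, we bound the long-distance part of the electrostatic energy in terms of an excess polarization, which vanishes under pure bending. If the structure factor of this quantity is bounded, a large periodic membrane of size $L$ is statistically indistinguishable from one whose interactions have range $L^{\gamma}$, for any $\gamma>2/3$ and any dipole strength. An exact sum rule and the standard scaling theory show that it is bounded in clean and disordered flat phases. The non-local strain interaction is irrelevant with exponent $1+\eta_{u}$, where $\eta_{u}$ describes the softening of the Young modulus, in place of the earlier estimate $1-\eta_{u}$. Free edges reverse the conclusion. The bending rigidity of a disc of radius $R$ and polarization $P$ contains a term $5P^{2}R/12$, and every sufficiently long flat ribbon is unstable to helical winding. We also obtain the bulk shift of the bending rigidity in closed form.
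\end{abstract}
\maketitle

\section{Introduction}
The large-distance behaviour of a tensionless two-dimensional (2D) crystal is set by the coupling between its height $h$ and its in-plane displacement $\bu$. The coupling enters through the strain
\begin{equation}
\tilde{u}_{\alpha\beta}=\frac{1}{2}\left(\partial_{\alpha}u_{\beta}+\partial_{\beta}u_{\alpha}+\partial_{\alpha}h\,\partial_{\beta}h\right)
\end{equation}
and stabilizes a flat phase with scale-dependent moduli~\cite{NP,AL,GDLP}. The bending rigidity and the Young modulus behave at small wavevectors as
\begin{equation}
\kappa_{\rm R}(q)\sim q^{-\eta}~,\qquad Y_{\rm R}(q)\sim q^{\eta_{u}}~.
\end{equation}
In clean membranes $\eta_{u}=2-2\eta$, and the self-consistent screening approximation (SCSA) gives $\eta\simeq0.821$~\cite{LR92}. Quenched disorder produces further fixed points with smaller exponents~\cite{ML,GKM,LR18,CEKM}, among them a zero-temperature one with $\eta\simeq0.449$~\cite{LR18,CEKM}. A recent review is Ref.~\cite{Mouhanna}.

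Long-range forces can destroy this scaling. Toner showed that a scalar potential decaying as $|\bR|^{-3}$ generates a bending energy $|\bq|^{3}|h_{\bq}|^{2}$, which dominates whenever $\eta<1$~\cite{Toner}. Mauri and Katsnelson found that this term cancels for dipoles directed along the normal~\cite{MK}. Expanding up to orders $uh^{2}$ and $h^{4}$, they obtained shifted local coefficients and a single non-local interaction,
\begin{equation}
\label{eq:Ou}
\mathcal{O}_{u}=-\pi P^{2}\sum_{\bq}|\bq|\,|\tilde{u}_{\alpha\alpha}(\bq)|^{2}~,
\end{equation}
where $P$ is the dipole moment per unit area. They found $\mathcal{O}_{u}$ to be irrelevant near four internal dimensions and within the SCSA. For physical membranes, beyond that approximation, they compared $P^{2}|\bq|$ with the renormalized Lam\'e coefficients and arrived at the condition $\eta>1/2$. Disordered membranes, which violate it, were left as an open problem.

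This problem does not concern $\mathcal{O}_{u}$ alone. When $\eta$ is small, powers of $\bnab h$ have small scaling dimensions. A non-local vertex of high order could then be relevant, or could restore the $|\bq|^{3}$ term through loop corrections. Later studies of the electrostatics of 2D crystals have treated harmonic force constants~\cite{RS,Lin} and the leading continuum energy of uniformly bent films~\cite{JBD}. An interaction similar to Eq.~\eqref{eq:Ou} is generated by Dirac electrons and is irrelevant in the zero-temperature quantum theory~\cite{Bahamondes}. To our knowledge, the problem raised in Ref.~\cite{MK} has remained open.

In this paper we solve it without expanding in the displacements. We bound the long-distance part of the lattice dipole energy, Eq.~\eqref{eq:bound}, and deduce a non-perturbative comparison with a finite-range model, Eq.~\eqref{eq:main}. The comparison requires only that a certain structure factor be less singular than $1/q$. We show that this structure factor is bounded for all $0<\eta\leq1$, and we find the exact correction exponent of $\mathcal{O}_{u}$, Eq.~\eqref{eq:omega}. We then show that the $|\bq|^{3}$ scaling, although absent in the bulk, survives at free edges. Finally, we evaluate the shift of the bending rigidity, which Ref.~\cite{MK} left implicit.

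These results are of two kinds. The inequalities, the sum rule and the zero-temperature rigidities involve no assumption about the flat phase. The boundedness of the full structure factor and the exponents are derived within the usual scaling theory. The existence of its fixed points is assumed here, as in the works cited above.

Several ingredients are classical. A uniform double layer is equivalent to a current loop on its boundary~\cite{Jackson}, a fact long used for planar dipolar domains~\cite{KKM,LGJ}. Our decomposition of the energy is a variant of Ewald's. Curling of polar ribbons has been observed and modelled in ZnO~\cite{KW,Majidi}, and local edge stresses are known to warp graphene~\cite{Shenoy}. The edge effect derived below requires no edge stress, piezoelectricity or free charge.

\section{Hamiltonian for membranes with dipole interactions}
We use the model of Ref.~\cite{MK}, in Gaussian units with $k_{\rm B}=1$. The embedding is $\br(\bx)=\bx+\bu+h\bm{e}_{z}$, and the exact strain is $u_{\alpha\beta}=(\partial_{\alpha}\br\cdot\partial_{\beta}\br-\delta_{\alpha\beta})/2$. Dipoles $\bp_{i}=p_{i}\bn(\bx_{i})$ of fixed magnitude point along the normal $\bn$. They occupy the sites $\bx_{i}$ of a lattice with a threefold axis, lattice constant $a$ and cell area $\Omega$. The energy is $H=H_{\rm sr}+H_{\rm lr}$, with
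\begin{align}
H_{\rm sr}&=\int\dd^{2}x\Big[\frac{\kappa}{2}(\nabla^{2}\br)^{2}+\frac{\lambda}{2}u_{\alpha\alpha}^{2}+\mu u_{\alpha\beta}^{2}+\tau u_{\alpha\alpha}\Big]~,\label{eq:Hsr}\\
H_{\rm lr}&=\frac{1}{2}\sum_{i\neq j}\frac{\bp_{i}\cdot\bp_{j}-3(\bp_{i}\cdot\bm{\nu})(\bp_{j}\cdot\bm{\nu})}{|\br_{i}-\br_{j}|^{3}}~.\label{eq:Hlr}
\end{align}
Here $\bm{\nu}$ is the unit vector along $\br_{i}-\br_{j}$, and the tension $\tau$ balances the repulsion of the dipoles in the flat state. Sections~\ref{sec:exact} and~\ref{sec:compare} do not use the form of $H_{\rm sr}$. They also allow quenched disorder, both in $H_{\rm sr}$ and in the $p_{i}$.

Except in Sec.~\ref{sec:edges}, the membrane is periodic, with linear size $L$ and area $L^{2}$, and its periods lie in the $xy$ plane. Interactions include all periodic images, and $f(\bx)=L^{-1}\sum_{\bq}f_{\bq}e^{i\bq\cdot\bx}$. Since Eq.~\eqref{eq:Hlr} is unbounded below when two sites collide, configurations must be restricted. We require
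\begin{equation}
\label{eq:lip}
M^{-1}|\bx-\bx'|\leq|\br(\bx)-\br(\bx')|\leq M|\bx-\bx'|
\end{equation}
with a fixed, arbitrarily large $M$. This condition is rotationally invariant. It excludes tearing and self-contact, but allows large slopes and strains.

\subsection{Electrostatic energy: arbitrary deformations}
\label{sec:exact}
Because $1/|\bR|$ is harmonic away from the origin, the pair energy in Eq.~\eqref{eq:Hlr} can be written as
\begin{equation}
(\bp_{i}\times\bnab)\cdot(\bp_{j}\times\bnab)\frac{1}{|\bR|}~,\qquad\bR=\br_{i}-\br_{j}~.
\end{equation}
We insert $1/|\bR|=4\pi\int_{0}^{\infty}\dd t\,G_{t}(\bR)$, where $G_{t}=(4\pi t)^{-3/2}e^{-|\bR|^{2}/4t}$, and split the integral at $t=\ell^{2}$.

The part $t<\ell^{2}$ defines an energy $H_{\ell}$ in which $1/|\bR|$ is replaced by ${\rm erfc}(|\bR|/2\ell)/|\bR|$. It is a rotationally invariant pair interaction with Gaussian decay, and we say that it has range $\ell$. In the part $t>\ell^{2}$ we add the terms $i=j$, which are constants, and use $G_{t}=G_{t/2}*G_{t/2}$. Up to a constant,
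\begin{equation}
\label{eq:split}
H_{\rm lr}=H_{\ell}-W_{\ell}~,\quad
W_{\ell}=2\pi\int_{\ell^{2}}^{\infty}\!\dd t\int\dd^{3}R\,|\bj_{t}|^{2}~,
\end{equation}
where the spatial integral covers one period and
\begin{equation}
\label{eq:j}
\bj_{t}(\bR)=\sum_{i}\bnab G_{t/2}(\bR-\br_{i})\times\bp_{i}~.
\end{equation}
All long-range effects are contained in $W_{\ell}\geq0$.

The key property of Eq.~\eqref{eq:j} is that it vanishes for a continuous layer with constant moment per unit \emph{deformed} area, whatever the shape of the layer. Indeed, with $G=G_{t/2}(\bR-\br(\bx))$,
\begin{equation}
\label{eq:stokes}
\bnab G\times(\partial_{1}\br\times\partial_{2}\br)=\partial_{1}(G\,\partial_{2}\br)-\partial_{2}(G\,\partial_{1}\br)~,
\end{equation}
which integrates to zero over $\bx$. Let $\bar{\bp}(\bx)$ be the total moment of the cell containing $\bx$, divided by $\Omega$. For any constant $m$ we define the \emph{excess polarization}
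\begin{equation}
\label{eq:d}
\bd(\bx)=\bar{\bp}(\bx)-m\,\partial_{1}\br\times\partial_{2}\br~.
\end{equation}
In the Appendix we prove that, for every configuration obeying Eq.~\eqref{eq:lip} and every $\ell\geq a$,
\begin{equation}
\label{eq:bound}
0\leq W_{\ell}\leq\frac{C}{\ell}\sum_{q<1/a}\frac{|\bd_{\bq}|^{2}}{1+q^{2}\ell^{2}}+C(P_{0}+|m|)^{2}\frac{a^{2}L^{2}}{\ell^{3}}~.
\end{equation}
Here $P_{0}$ is an upper bound on $\Omega^{-1}\sum_{i\in{\rm cell}}|p_{i}|$. Throughout the paper, $C$ denotes constants that depend only on $M$ and on the shapes of the cell and of the sample.

For slowly varying fields and $m=P$,
\begin{equation}
\label{eq:dsmooth}
\bd=P\Big[1-\sqrt{\det(\delta_{\alpha\beta}+2u_{\alpha\beta})}\Big]\bn\simeq-P\tilde{u}_{\alpha\alpha}\bm{e}_{z}~.
\end{equation}
The excess polarization therefore vanishes for area-preserving deformations of any amplitude. To leading order, Eq.~\eqref{eq:split} gives $W_{\ell}=\pi\sum_{\bq}|\bq|\,{\rm erfc}(q\ell)|\bd_{\bq}|^{2}$. Since $q\,{\rm erf}(q\ell)$ is analytic in $\bq$, the non-analytic part of $-W_{\ell}$ at this order is precisely $\mathcal{O}_{u}$.

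\subsection{Comparison with a finite-range model}
\label{sec:compare}
Let $\mathcal{P}$ and $\mathcal{P}_{\ell}$ be the Gibbs distributions of $H_{\rm sr}+H_{\rm lr}$ and of $H_{\rm sr}+H_{\ell}$ on the configurations~\eqref{eq:lip}. We denote their averages by $\langle\cdot\rangle$ and $\langle\cdot\rangle_{\ell}$, and disorder averages by a bar. Since $W_{\ell}\geq0$, the relative entropy satisfies
\begin{equation}
\label{eq:KL}
\mathcal{D}=\Big\langle\ln\frac{\mathcal{P}}{\mathcal{P}_{\ell}}\Big\rangle=\frac{\langle W_{\ell}\rangle}{T}-\ln\langle e^{W_{\ell}/T}\rangle_{\ell}\leq\frac{\langle W_{\ell}\rangle}{T}~.
\end{equation}
By Pinsker's inequality~\cite{CT}, the probabilities that the two models assign to any event differ by at most $\sqrt{\mathcal{D}/2}$.

We now fix $m$ by the condition
\begin{equation}
\label{eq:m}
\int\dd^{2}x\,\overline{\langle d_{z}\rangle}=0~.
\end{equation}
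Then $m$ is the mean moment per unit projected area, and $|m|\leq M^{2}P_{0}$ by Eq.~\eqref{eq:lip}. Define the structure factor $S(\bq)=\overline{\langle|\bd_{\bq}|^{2}\rangle}$, and suppose that $S(\bq)\leq S_{0}$ for $q<1/a$, uniformly in $L$. For $2a\leq\ell\leq L$,
\begin{equation*}
\sum_{q<1/a}\frac{1}{1+q^{2}\ell^{2}}\leq C\frac{L^{2}}{\ell^{2}}\ln\frac{\ell}{a}~.
\end{equation*}
Equations~\eqref{eq:bound} and~\eqref{eq:KL} then give
\begin{equation}
\label{eq:main}
\overline{\mathcal{D}}\leq C\,\frac{S_{0}+P_{0}^{2}a^{2}}{T}\,\frac{L^{2}}{\ell^{3}}\ln\frac{\ell}{a}~.
\end{equation}
If $\ell/a=(L/a)^{\gamma}$ with $2/3<\gamma<1$, the right-hand side vanishes as $L\to\infty$. \emph{The dipolar membrane is then indistinguishable from a membrane whose interaction range is a vanishing fraction of its size.} This holds for the entire distribution of shapes and is not perturbative in $P$. It excludes any flat phase with bounded $S$ that is sustained by forces acting across the sample, as the flat phase of Ref.~\cite{Toner} is.

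There is an analogous statement at $T=0$. Since $H\leq H_{\rm sr}+H_{\ell}$, the dipolar ground state minimizes the finite-range energy up to an error $W_{\ell}$. The average of this error is bounded by $T$ times the right-hand side of Eq.~\eqref{eq:main}.

A weaker hypothesis is enough. If $S(\bq)\leq{\rm const}\,(q+1/L)^{-\alpha}$ with $0<\alpha<1$, the same steps give
\begin{equation}
\label{eq:alpha}
\overline{\mathcal{D}}=O(L^{2}/\ell^{3-\alpha})~,
\end{equation}
which still vanishes for some $\gamma<1$. If the strain fluctuated like the projected dilation $\partial_{\alpha}u_{\alpha}$, we would have $\alpha=\eta_{u}=2-2\eta$, and $\alpha<1$ would be the condition $\eta>1/2$ of Ref.~\cite{MK}. However, the large fluctuations of $\partial_{\alpha}u_{\alpha}$ are due to area stored in wrinkles, and this area cancels in Eq.~\eqref{eq:d}. We now show that $S$ is in fact bounded.

\subsection{Fluctuations of the excess polarization}
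\label{sec:sumrule}
We begin with the leading term of Eq.~\eqref{eq:dsmooth}. The long-wavelength Hamiltonian of Ref.~\cite{MK}, supplemented by a random curvature $\zeta$ and a random stress $\psi$ with short-range correlations, is
\begin{equation}
\label{eq:Heff}
\begin{split}
H_{\rm eff}=\int\dd^{2}x\Big[&\frac{\kappa'}{2}(\nabla^{2}h-\zeta)^{2}+\frac{\lambda'}{2}\tilde{u}_{\alpha\alpha}^{2}\\
&+\mu'\tilde{u}_{\alpha\beta}^{2}-\psi\tilde{u}_{\alpha\alpha}\Big]+\mathcal{O}_{u}~.
\end{split}
\end{equation}
Primes denote coefficients that include the local electrostatic shifts. The term $\mathcal{O}_{u}$ replaces the bulk modulus $B=\lambda'+\mu'$ by $B_{q}=B-2\pi P^{2}q$. We take $B_{q}>0$ up to the cutoff, as otherwise the energy is unbounded below.

For $\bq\neq0$, resolve the strain along ($\parallel$) and across ($\perp$) the wavevector. The components $\tilde{u}_{\parallel\parallel}$ and $\tilde{u}_{\parallel\perp}$ contain $\bu_{\bq}$ linearly and can be used as integration variables in its place. The third component, $K_{\bq}=\tilde{u}_{\perp\perp}(\bq)$, depends only on $h$. Completing the square in $\tilde{u}_{\parallel\parallel}$ leaves the interaction
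\begin{equation}
\label{eq:Hint}
\sum_{\bq\neq0}\frac{|\sigma_{\bq}|^{2}}{2Y_{q}}~,\qquad\sigma_{\bq}=Y_{q}\Big(K_{\bq}-\frac{\psi_{\bq}}{2B_{q}}\Big)~,
\end{equation}
where
\begin{equation}
\label{eq:Yq}
\frac{1}{Y_{q}}=\frac{1}{4\mu'}+\frac{1}{4B_{q}}=\frac{1}{Y}+\frac{\pi P^{2}}{2B^{2}}|\bq|+O(q^{2})~.
\end{equation}
The same step expresses the trace of the strain as
\begin{equation}
\label{eq:trace}
\tilde{u}_{\alpha\alpha}(\bq)=\xi_{\bq}+\frac{2\psi_{\bq}+\sigma_{\bq}}{2B_{q}}~,
\end{equation}
where $\xi_{\bq}$ is a centred Gaussian variable of variance $T/(B_{q}+\mu')$, independent of $h$.

The renormalized Young modulus is the second derivative of the free energy with respect to an imposed shift of $K_{\bq}$. Differentiating twice, we obtain
\begin{equation}
Y_{\rm R}(\bq)=Y_{q}-\frac{1}{T}\big[\langle|\sigma_{\bq}|^{2}\rangle-|\langle\sigma_{\bq}\rangle|^{2}\big]~.
\end{equation}
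We combine this with Eq.~\eqref{eq:trace} and use $1/(B_{q}+\mu')+Y_{q}/4B_{q}^{2}=1/B_{q}$. The result is the exact sum rule
\begin{equation}
\label{eq:sumrule}
\langle|\tilde{u}_{\alpha\alpha}(\bq)|^{2}\rangle=\frac{T}{B_{q}}-\frac{TY_{\rm R}(\bq)}{4B_{q}^{2}}+\frac{|2\psi_{\bq}+\langle\sigma_{\bq}\rangle|^{2}}{4B_{q}^{2}}~,
\end{equation}
valid for each realization of the disorder. The uniform mode of a stress-free sample is Gaussian and obeys Eq.~\eqref{eq:sumrule} with $Y_{\rm R}=\langle\sigma\rangle=0$.

The renormalized modulus appears in Eq.~\eqref{eq:sumrule} in the numerator. The thermal part is at most $T/B_{q}$ whenever $Y_{\rm R}\geq0$, regardless of the value of any exponent. For the frozen part we use the rotational Ward identity, by which the stress has scaling dimension $2-\eta$~\cite{GDLP,LR18}. The singular part of $\overline{|\langle\sigma_{\bq}\rangle|^{2}}$ is then at most of order $(\kappa_{\rm R}q)^{2}\sim q^{2-2\eta}$. Hence the disorder average of Eq.~\eqref{eq:sumrule} is bounded for all $\eta\leq1$.

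The higher-order terms of $\bd$ are controlled by symmetry. The field $\bd$ is local and transforms as a vector under rigid rotations. In a phase with spontaneously broken rotational symmetry it therefore has an expansion~\cite{CCWZ}
\begin{equation}
\label{eq:ope}
\bd=c_{0}\,\hat{\bn}+\sum_{k,b}O_{k}^{b}\,\hat{\bm{e}}_{b}~.
\end{equation}
Here $\hat{\bm{e}}_{b}$ is the orthonormal frame of the coarse-grained membrane and $\hat{\bn}=\hat{\bm{e}}_{3}$ is its normal. The $O_{k}^{b}$ are rotationally invariant scaling operators other than the identity. The threefold axis forbids a constant term along the tangents.

All powers of $\bnab h$ that are not part of an invariant reside in the frame. They can make $S$ singular only through the first term of Eq.~\eqref{eq:ope}, which is also the term that would restore a $|\bq|^{3}$ energy. But $c_{0}$ is proportional to $\overline{\langle d_{z}\rangle}$, and it vanishes by Eq.~\eqref{eq:m}. Loop corrections of this kind only change the value of $m$, on which $W_{\ell}$ does not depend.

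The leading invariants are those from which Eq.~\eqref{eq:Heff} is built: the strain, the curvature and the random fields. Like the trace, every component of the strain is a linear combination of $\sigma$ and fields with bounded spectra. The structure factor of the curvature is $q^{4}\overline{\langle|h_{\bq}|^{2}\rangle}$, which vanishes at small $q$ in a flat phase. Fluctuations of the frame have positive dimension and give less singular terms. We conclude that $S(\bq)$ is bounded at clean and disordered flat fixed points with $0<\eta\leq1$, so that Eq.~\eqref{eq:main} applies.

\subsection{Corrections to scaling}
The exponent of $\mathcal{O}_{u}$ can be found to all orders. We decouple Eq.~\eqref{eq:Hint} by a Hubbard-Stratonovich field $\chi$, with energy
\begin{equation}
\sum_{\bq\neq0}\Big[\frac{|\chi_{\bq}|^{2}}{2Y_{q}}+i\chi_{-\bq}\Big(K_{\bq}-\frac{\psi_{\bq}}{2B_{q}}\Big)\Big]~.
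\end{equation}
Its full propagator is $TY_{\rm R}$. In a clean membrane, this propagator and the height propagator $G_{h}$ obey the Dyson equations
\begin{equation}
\label{eq:dyson}
\frac{1}{Y_{\rm R}}=\frac{1}{Y_{q}}+\Pi(q)~,\qquad\frac{T}{G_{h}}=\kappa'q^{4}+\Sigma(q)~.
\end{equation}
The self-energies $\Pi$ and $\Sigma$ are sums of all skeleton diagrams made of $G_{h}$, $Y_{\rm R}$ and the $\chi hh$ vertex. The vertex does not contain $P$. The non-local interaction thus enters only through the explicit term $1/Y_{q}$.

Scale-invariant solutions of Eq.~\eqref{eq:dyson} have $\Pi\propto q^{-\eta_{u}}$ and do not involve the bare terms. By Eq.~\eqref{eq:Yq}, the dipoles perturb them by a source of relative size $\pi P^{2}|\bq|Y_{\rm R}(q)/2B^{2}$. This source is not renormalized, because counterterms are analytic in $\bq$. It therefore decays as $q^{\omega}$, with
\begin{equation}
\label{eq:omega}
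\omega=1+\eta_{u}~.
\end{equation}

With disorder, Eqs.~\eqref{eq:dyson} become matrix equations in replica space, with $1/Y_{q}$ on the diagonal. The random stress adds a term proportional to $B_{q}^{-2}$. In both places the dipolar correction is smaller by a factor $|\bq|$ than a bare term already present in the short-range theory. It cannot destabilize a fixed point of that theory, and Eq.~\eqref{eq:omega} again gives the exponent of the diagonal source.

Equation~\eqref{eq:omega} reads $\omega=3-2\eta$ at the clean fixed point. The same holds at the disordered fixed point quoted in the Introduction, where thermal and frozen correlations share one exponent. The SCSA values of $\eta$ give $\omega\simeq1.36$ and $\omega\simeq2.10$, respectively. The comparison of moduli made in Ref.~\cite{MK} corresponds to $\omega=1-\eta_{u}$, which would be negative in the second case. Lowering $\eta$ actually makes $\mathcal{O}_{u}$ more irrelevant. When symmetry allows a curvature term in Eq.~\eqref{eq:ope}, as in flexoelectric crystals, there is also an energy $|\bq|^{5}|h_{\bq}|^{2}$. It is irrelevant with exponent $1+\eta$.

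\subsection{Electrostatic energy: free edges}
\label{sec:edges}
On a finite flake, the integral of Eq.~\eqref{eq:stokes} leaves a boundary term. For isometric deformations, in the continuum limit,
\begin{equation}
\label{eq:loop}
W_{\ell}=\frac{P^{2}}{2}\oint\!\oint\frac{\dd\br\cdot\dd\br'}{|\br-\br'|}\,{\rm erf}\frac{|\br-\br'|}{2\ell}~.
\end{equation}
This depends on the shape of the edge in space, even when $\bd=0$ everywhere in the interior.

Its effect can be calculated directly from Eq.~\eqref{eq:Hlr}. We wrap a flat flake of area $A$ on a cylinder of large radius $\rho$. The strain is unchanged, so $H_{\rm sr}$ increases by $\kappa A/2\rho^{2}$. Take two sites whose separation has length $x$ and makes an angle $\theta$ with the bending direction, and put $\vartheta=x\cos\theta/\rho$. Their distance $X$ in space and their energy $p_{i}p_{j}U$ are given by
\begin{equation}
\begin{split}
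X^{2}&=x^{2}\sin^{2}\theta+4\rho^{2}\sin^{2}(\vartheta/2)~,\\
U&=\frac{\cos\vartheta}{X^{3}}+\frac{3\rho^{2}(1-\cos\vartheta)^{2}}{X^{5}}~.
\end{split}
\end{equation}
Expansion in $1/\rho$ gives
\begin{equation}
\label{eq:F}
\begin{split}
U&=\frac{1}{x^{3}}+\frac{F(\theta)}{\rho^{2}x}+O(\rho^{-4})~,\\
F(\theta)&=\frac{7\cos^{4}\theta-4\cos^{2}\theta}{8}~.
\end{split}
\end{equation}
The total energy thus changes by $\kappa_{\rm eff}A/2\rho^{2}$, where
\begin{equation}
\label{eq:keff}
\kappa_{\rm eff}=\kappa+\frac{1}{A}\sum_{i\neq j}p_{i}p_{j}\frac{F(\theta_{ij})}{x_{ij}}~.
\end{equation}
For a large flake, the sum is dominated by distant pairs and becomes an integral.

For a disc of radius $R$, $F$ can be replaced by its angular average $5/64$. The integral of $1/|\bx-\bx'|$ over pairs of points of the disc is $16\pi R^{3}/3$. To leading order in $R/a$,
\begin{equation}
\label{eq:disc}
\kappa_{\rm eff}=\kappa+\frac{5}{12}P^{2}R~.
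\end{equation}
For a potential step $4\pi P$ of 1~V, the second term reaches 1~eV at $R\simeq0.5~\mu$m.

Consider next a ribbon of width $w$ and length $L\gg w$, whose axis makes an angle $\theta_{0}$ with the bending direction. Pairs with $x\gg w$ have $\theta=\theta_{0}+O(w/x)$, so that
\begin{equation}
\label{eq:ribbon}
\kappa_{\rm eff}=\kappa+P^{2}w\Big[2F(\theta_{0})\ln\frac{L}{w}+O(1)\Big]~.
\end{equation}
The coefficient $2F$ equals $3/4$ for bending along the axis. Its minimum, at $\cos^{2}\theta_{0}=2/7$, is $-1/7$. Hence, \emph{for any $P\neq0$, a sufficiently long flat ribbon is unstable to helical winding}. This happens once $\ln(L/w)$ exceeds $7\kappa/P^{2}w+O(1)$. Stretching moduli and edge stresses cannot prevent it, because wrapping preserves the strain of any planar configuration.

As a check, bend an infinite ribbon across its width, $\theta_{0}=\pi/2$. Integrating $F/x$ along the axis gives $1/6$, so Eq.~\eqref{eq:keff} yields $\kappa_{\rm eff}=\kappa+P^{2}w/6$. The same value follows from Eq.~\eqref{eq:loop}. The two edges are straight lines at a distance $X\simeq w(1-w^{2}/24\rho^{2})$, with energy $-2P^{2}\ln X$ per unit length.

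At finite temperature we can give a scaling estimate. A deformation of amplitude $h$ on the scale $L$ of the flake changes the loop energy by an amount of order $m^{2}h^{2}/L$. With $h^{2}\sim L^{2-\eta}$, this grows as $L^{1-\eta}$. The edge term is therefore relevant, with the same exponent as the scalar interaction of Ref.~\cite{Toner}. It overtakes anomalous elasticity when $m^{2}L$ exceeds $\kappa_{\rm R}(1/L)$.

\subsection{Shift of the bending rigidity}
We return to the periodic membrane and calculate $\kappa'-\kappa$. To second order in $h$, Eq.~\eqref{eq:Hlr} gives
\begin{equation}
\frac{1}{2\Omega}\sum_{\bq}|h_{\bq}|^{2}\sum_{i\in{\rm cell}}\sum_{j\neq i}p_{i}p_{j}U_{\bq}(\bx_{i}-\bx_{j})~,
\end{equation}
where, with $\phi=\bq\cdot\bx$,
\begin{equation}
\begin{split}
U_{\bq}(\bx)=&-\frac{q^{2}(1-\cos\phi)}{x^{3}}\\
&-\frac{9(1-\cos\phi)-6\phi\sin\phi+3\phi^{2}\cos\phi}{x^{5}}~.
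\end{split}
\end{equation}
The leading term at small $q$ is $-3\phi^{2}/2x^{5}$, and it is cancelled by the tension $\tau$. The remainder is
\begin{equation}
\tilde{U}_{\bq}=U_{\bq}+\frac{3\phi^{2}}{2x^{5}}=\frac{q^{4}F(\theta)}{x}+O(q^{6}x)~,
\end{equation}
with $F$ as in Eq.~\eqref{eq:F} and $\theta$ measured from $\bq$. Its integral over the plane vanishes; this is the cancellation of the $|\bq|^{3}$ term found in Ref.~\cite{MK}.

We may therefore subtract the integral from the lattice sum. By Poisson summation, distances $x\gg a$ do not contribute to the difference. We can then introduce a smooth cutoff and expand in $\bq$ beneath it. The threefold axis replaces $F$ by $5/64$, and we obtain
\begin{equation}
\label{eq:kappa}
\kappa'-\kappa=\frac{5}{32}\,\mathcal{E}_{\rm M}~,
\end{equation}
where
\begin{equation}
\mathcal{E}_{\rm M}=\lim_{\epsilon\to0}\bigg[\frac{1}{2\Omega}\sum_{i\in{\rm cell}}\sum_{j\neq i}p_{i}p_{j}\frac{e^{-\epsilon x_{ij}}}{x_{ij}}-\frac{\pi P^{2}}{\epsilon}\bigg]~.
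\end{equation}
This is the Madelung energy per unit area of point \emph{charges} $p_{i}$ in a neutralizing background. For a triangular lattice of equal moments, $\mathcal{E}_{\rm M}=-1.9605\,P^{2}\sqrt{\Omega}$~\cite{BM}, so that $\kappa'-\kappa\simeq-0.285\,P^{2}a$. The dipoles soften the bulk bending rigidity, whereas they increase the Lam\'e coefficients~\cite{MK}.

\section{Conclusions}
We have shown that the long-range part of the energy of a normally polarized membrane is controlled, at any amplitude of deformation, by the excess of its polarization over that of a uniform double layer. This excess is sensitive to the true strain and not to the area stored in wrinkles, and its fluctuations remain bounded. Dipole interactions are consequently irrelevant in the bulk of clean and disordered flat phases, without the condition $\eta>1/2$. This answers the question posed in Ref.~\cite{MK}.

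The cancellation rests on Stokes' theorem and fails at a free boundary. There the dipoles contribute a rigidity proportional to the size of the flake, with a sign that depends on its shape. Real polar sheets can also have a spontaneous curvature and compensating charges at their edges, which the model omits. These effects, and the state reached by a large flake once the edge energy dominates, remain to be studied.

\appendix*
\section{Bound on the long-distance energy: details of the calculations}
We prove Eq.~\eqref{eq:bound}. Fix $t=s^{2}$ with $s\geq\ell\geq a$. Let $\bw(\bR)$ be any vector field with the periods of the membrane, normalized by $\int\dd^{3}R\,|\bw|^{2}=1$ over one period. The $L^{2}$ norm of $\bj_{t}$ is the supremum of $\int\dd^{3}R\,\bw\cdot\bj_{t}$ over such fields. Define
\begin{equation}
\begin{split}
\bff(\bx)&=\big[\bnab\times(G_{t/2}*\bw)\big](\br(\bx))~,\\
\Phi(\bx)&=\big(G_{t}*|\bw|\big)(\br(\bx))~.
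\end{split}
\end{equation}
Integration by parts gives $\int\dd^{3}R\,\bw\cdot\bj_{t}=\sum_{i}\bp_{i}\cdot\bff(\bx_{i})$, with the sum taken over one period. The flux of a periodic curl through the membrane is zero, so $\int\dd^{2}x\,\bff\cdot(\partial_{1}\br\times\partial_{2}\br)=0$. Therefore
\begin{equation}
\label{eq:dual}
\int\dd^{3}R\,\bw\cdot\bj_{t}=\int\dd^{2}x\,\bd\cdot\bff+E~,
\end{equation}
where
\begin{equation}
E=\frac{1}{\Omega}\sum_{i}\int_{{\rm cell}(i)}\dd^{2}x\;\bp_{i}\cdot\big[\bff(\bx_{i})-\bff(\bx)\big]
\end{equation}
accounts for the discreteness of the dipoles.

Derivatives of $G_{t/2}$ of order $n=1,2$ are bounded by $Cs^{-n}G_{t}$. This remains true when their argument is shifted by a distance of order $s$. The upper inequality in Eq.~\eqref{eq:lip} and $s\geq a$ then imply
\begin{equation}
\label{eq:point}
|\bff(\bx)|\leq\frac{C}{s}\Phi(\bx)~,\qquad|\partial_{\alpha}\bff(\bx')|\leq\frac{C}{s^{2}}\Phi(\bx)~,
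\end{equation}
for all $\bx'$ within one cell diameter of $\bx$.

By the lower inequality in Eq.~\eqref{eq:lip}, the points $\bx$ mapped into a ball of radius $b$ form a set of diameter at most $2Mb$, and so of area at most $Cb^{2}$. Summing over spherical shells of thickness $s$ gives
\begin{equation}
\int_{\mathbb{R}^{2}}\dd^{2}x\,G_{t}(\bR-\br(\bx))\leq\frac{C}{s}
\end{equation}
for every $\bR$. Since $G_{t}$ has unit integral, the Cauchy-Schwarz inequality gives $\Phi^{2}\leq(G_{t}*|\bw|^{2})(\br(\bx))$. We integrate over one period and transfer the sum over images from $\bR$ to $\bx$, which yields
\begin{equation}
\label{eq:Phi}
\int\dd^{2}x\,\Phi^{2}\leq\frac{C}{s}~.
\end{equation}
Equations~\eqref{eq:point} and~\eqref{eq:Phi} lead to
\begin{equation}
\begin{split}
&\sum_{\bq}(1+q^{2}s^{2})|\bff_{\bq}|^{2}\leq\frac{C}{s^{3}}~,\\
&|E|\leq\frac{CP_{0}a}{s^{2}}\int\dd^{2}x\,\Phi\leq\frac{CP_{0}aL}{s^{5/2}}~.
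\end{split}
\end{equation}
We apply the Cauchy-Schwarz inequality in Fourier space to Eq.~\eqref{eq:dual} and take the supremum over $\bw$:
\begin{equation}
\int\dd^{3}R\,|\bj_{t}|^{2}\leq\frac{C}{s^{3}}\sum_{\bq}\frac{|\bd_{\bq}|^{2}}{1+q^{2}s^{2}}+\frac{CP_{0}^{2}a^{2}L^{2}}{s^{5}}~.
\end{equation}
Replacing $s$ by $\ell$ in the denominator of the sum and integrating over $\dd t=2s\,\dd s$ from $s=\ell$, we find
\begin{equation}
W_{\ell}\leq\frac{C}{\ell}\sum_{\bq}\frac{|\bd_{\bq}|^{2}}{1+q^{2}\ell^{2}}+\frac{CP_{0}^{2}a^{2}L^{2}}{\ell^{3}}~.
\end{equation}
Finally, $|\bd(\bx)|\leq P_{0}+M^{2}|m|$. By Parseval's identity, the wavevectors with $q\geq1/a$ contribute at most $(P_{0}+M^{2}|m|)^{2}a^{2}L^{2}/\ell^{2}$ to the sum. This proves Eq.~\eqref{eq:bound}.

\begin{thebibliography}{99}
\bibitem{NP} D. R. Nelson and L. Peliti, J. Phys. (Paris) \textbf{48}, 1085 (1987).
\bibitem{AL} J. A. Aronovitz and T. C. Lubensky, Phys. Rev. Lett. \textbf{60}, 2634 (1988).
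\bibitem{GDLP} E. Guitter, F. David, S. Leibler, and L. Peliti, J. Phys. (Paris) \textbf{50}, 1787 (1989).
\bibitem{LR92} P. Le Doussal and L. Radzihovsky, Phys. Rev. Lett. \textbf{69}, 1209 (1992).
\bibitem{ML} D. C. Morse and T. C. Lubensky, Phys. Rev. A \textbf{46}, 1751 (1992).
\bibitem{GKM} I. V. Gornyi, V. Yu. Kachorovskii, and A. D. Mirlin, Phys. Rev. B \textbf{92}, 155428 (2015).
\bibitem{LR18} P. Le Doussal and L. Radzihovsky, Ann. Phys. (N.Y.) \textbf{392}, 340 (2018).
\bibitem{CEKM} O. Coquand, K. Essafi, J.-P. Kownacki, and D. Mouhanna, Phys. Rev. E \textbf{97}, 030102(R) (2018).
\bibitem{Mouhanna} D. Mouhanna, arXiv:2610.29862.
\bibitem{Toner} J. Toner, Phys. Rev. Lett. \textbf{62}, 905 (1989).
\bibitem{MK} A. Mauri and M. I. Katsnelson, \emph{Thermal fluctuations in crystalline membranes with long-range dipole interactions}, arXiv:1901.05879.
\bibitem{RS} M. Royo and M. Stengel, Phys. Rev. X \textbf{11}, 041027 (2021).
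\bibitem{Lin} C. Lin, S. Ponc\'e, and N. Marzari, arXiv:2209.09520.
\bibitem{JBD} P. K. Jha, T. Breitzman, and K. Dayal, arXiv:2304.03769.
\bibitem{Bahamondes} S. Bahamondes, R. Soto-Garrido, E. Mu\~noz, and V. Juri\v{c}i\'c, arXiv:2607.25767.
\bibitem{Jackson} J. D. Jackson, \emph{Classical Electrodynamics}, 3rd ed. (Wiley, New York, 1999).
\bibitem{KKM} D. J. Keller, J. P. Korb, and H. M. McConnell, J. Phys. Chem. \textbf{91}, 6417 (1987).
\bibitem{LGJ} S. A. Langer, R. E. Goldstein, and D. P. Jackson, Phys. Rev. A \textbf{46}, 4894 (1992).
\bibitem{KW} X. Y. Kong and Z. L. Wang, Nano Lett. \textbf{3}, 1625 (2003).
\bibitem{Majidi} C. Majidi, Z. Chen, D. J. Srolovitz, and M. Haataja, J. Mech. Phys. Solids \textbf{58}, 73 (2010).
\bibitem{Shenoy} V. B. Shenoy, C. D. Reddy, A. Ramasubramaniam, and Y. W. Zhang, Phys. Rev. Lett. \textbf{101}, 245501 (2008).
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, Hoboken, 2006).
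\bibitem{CCWZ} C. G. Callan, S. Coleman, J. Wess, and B. Zumino, Phys. Rev. \textbf{177}, 2247 (1969).
\bibitem{BM} L. Bonsall and A. A. Maradudin, Phys. Rev. B \textbf{15}, 1959 (1977).
\end{thebibliography}
\end{document}
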